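\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent(\textbf{Step #1}).}
\DeclareMathOperator{\prox}{\mathsf{prox}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\argmin}{arg\,min}

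\begin{document}

\title[Sup-norm coupling of convex regression estimators]{Sup-norm Gaussian coupling and universality of convex regression estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study regression estimators defined by a separable convex loss and a separable convex penalty, when the dimension is proportional to the sample size. The design has independent sub-Gaussian entries with a general variance profile, bounded above and below, and the noise has a regular density. We show that the whole estimator can be coupled, in the supremum norm and with polynomially small error, to the proximal image of a Gaussian vector with independent coordinates. Neither the loss nor the penalty need be smooth or strongly convex.

The structural hypothesis is that the mean-field equations have a nondegenerate solution. We verify it for the Lasso at every fixed penalty level, for penalized and unpenalized quantile regression, and for minimum $\ell_1$-norm interpolation. As consequences we identify the law of each coordinate including its atoms, the probability of every rectangle in $\R^n$, and the number of exact zeros. For these designs and noises, this answers questions of Han on the entrywise universality and the sparsity of the Lasso.

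The proof combines a Gordon-type inequality for variance profiles with two changes of measure that absorb a column of the design into noise. It never differentiates the solution map.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and main results}
Consider the linear model $Y=A\mu_0+\xi$, where $A\in\R^{m\times n}$ is random and $m$ is proportional to $n$. For convex functions $\sL_i,\sff_j$, let
\begin{equation}\label{eq:erm}
\hat\mu\in\argmin_{\mu\in\R^n}\Big\{\sum_{i\in[m]}\sL_i\big(Y_i-(A\mu)_i\big)+\sum_{j\in[n]}\sff_j(\mu_j)\Big\}.
\end{equation}
Mean-field theory predicts that this problem splits into $n$ independent scalar denoising problems:
\begin{equation}\label{eq:pred}
\hat\mu_j\approx\prox_{\sff_j/b_j}\Big(\mu_{0,j}+\frac{\tau_j}{b_j}Z_j\Big),\qquad Z\sim\cN(0,I_n),
\end{equation}
with deterministic $\tau_j,b_j$ that depend on $A$ only through the variances of its entries. Most rigorous forms of \eqref{eq:pred} concern averages over $j$. They do not determine the law of a prescribed coefficient, or that of the largest error.

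Han \cite{Han} obtained an entrywise result by approximating $\hat\mu$ with a first order method. For the squared loss and a $C^4$ penalty, strongly convex unless $m/n>1$, he proved in \cite[Theorem 4.2]{Han} that two designs $A,B$ with the same variances satisfy
\begin{equation}\label{eq:han}
\max_{j\in[n]}\big|\E\Psi(\hat\mu_j(A))-\E\Psi(\hat\mu_j(B))\big|\le Ce^{-(\log n)^{1/4}/C}
\end{equation}
for smooth $\Psi:\R\to\R$. He asked how far this extends to penalties that are neither smooth nor strongly convex, the Lasso in particular, and to singular test functions such as $\mathbf 1_{x=0}$.

We prove that \eqref{eq:pred} holds for all coordinates at once.
\begin{enumerate}
\item[(R1)] (\emph{Sup-norm coupling}). Let $\sL_i,\sff_j$ be arbitrary closed proper convex functions for which the mean-field equations have a nondegenerate solution. Theorem \ref{thm:main} constructs $Z\sim\cN(0,I_n)$ such that, with probability $1-O(n^{-D})$ for every $D$, every minimizer satisfies
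\begin{equation}\label{eq:intro}
\max_{j\in[n]}\Big|\hat\mu_j-\prox_{\sff_j/b_j}\Big(\mu_{0,j}+\frac{\tau_j}{b_j}Z_j\Big)\Big|\le C(\log n)^{C}n^{-1/160}.
\end{equation}
\item[(R2)] (\emph{Solvability}). Theorem \ref{thm:exist} shows that such a solution exists for three broad classes of estimators and every variance profile allowed in (R1).
\end{enumerate}
The entries of $A$ may be discrete, and \eqref{eq:erm} may be a linear program. We do not know of a published statement of the form \eqref{eq:intro} for the Lasso in this regime, even with a standard Gaussian design.

We use two assumptions that \eqref{eq:han} does not need: the variances are bounded below, and the noise has a positive density with a controlled score. The exponent $1/160$ has not been optimized.

\subsection{Applications}
Theorem \ref{thm:exist} covers the Lasso, the elastic net, Huber and quantile regression with or without an $\ell_1$ penalty, and basis pursuit with noisy responses. In each case, two designs with the same variances can be coupled so that $\|\hat\mu(A)-\hat\mu(B)\|_\infty$ is polynomially small.

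The coupling is established for the debiased estimator, that is, before the proximal map is applied. It therefore also controls discontinuous functionals. Corollary \ref{cor} gives selection probabilities, the size of the support, and a Gumbel law for the largest standardized debiased error.

\subsection{Proof techniques}
The usual leave-one-out analysis inverts a Hessian, which is unavailable here. We use three arguments in its place.

The first is a global law in $\ell_2$ (Proposition \ref{prop:global}). Gordon's comparison \cite{Gor} remains valid under a variance profile on sets where all the weighted norms of the variables are nearly constant. We transfer it to non-Gaussian designs by the Lindeberg method \cite{Cha}, treating large coordinates separately as in \cite{OT}. Explicit test vectors then show that the objective grows quadratically on the macroscopic scale.

The second passes from $\ell_2$ to a single coordinate (Proposition \ref{prop:cavity}). Fixing $\mu_j-\mu_{0,j}=x$ replaces the noise in the remaining problem by $\xi-xh$, where $h$ is the $j$th column. Given this vector and an auxiliary noisy copy of $\xi$, the entries of $h$ are still independent and only slightly tilted. The tilt produces the Onsager term, however irregularly the solution depends on the noise.

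The third gives joint independence (Proposition \ref{prop:hide}). After a small Gaussian perturbation of the responses, the effect of coordinate $j$ on all the others is statistically invisible. We measure this by the notion of indistinguishability from differential privacy \cite{DKMMN}, and construct $Z$ by the Rosenblatt transform \cite{Ros}.

\subsection{Further related literature}
For Gaussian designs, averaged forms of \eqref{eq:pred} come from message passing \cite{BM,DM,LW} and from Gaussian comparison \cite{TAH,MM,CMW}. Normal approximations for individual debiased coordinates appear in \cite{BZ,BSZ}. Reeves \cite{Ree} couples first order methods driven by Gaussian matrices to Gaussian comparison processes in Euclidean norm.

For non-Gaussian designs, averaged universality is proved in \cite{OT,HS,Han}. Recent advances treat iterated linear programs \cite{ZL} and nonsmooth penalties with dependent features \cite{ZLTL}. Coordinatewise or projection limits for smooth, strongly convex problems are given in \cite{EK,LBE,Lou}. Like the present paper, \cite{LBE} exploits the regularity of the noise. Liu \cite{Liu} proves a one-column update formula for most coordinates of the debiased Lasso. Several of these works allow correlated features, which we do not.

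For ridge regression, our mean-field system contains the vector Dyson equation of \cite{AEK}; the Gaussian ridge estimator with a variance profile is analyzed in \cite{BHX}. For a constant profile, solvability is studied in \cite{MM,BK}.

\subsection{Organization}
Section \ref{sec:main} states the coupling theorem, and Section \ref{sec:app} its applications. Section \ref{sec:proof} derives the theorem from the three arguments above, which are carried out in Sections \ref{sec:global} and \ref{sec:com}. Section \ref{sec:appproof} proves the results of Section \ref{sec:app}.

\subsection{Notation}
The indices $i\in[m]$ and $j\in[n]$ refer to rows and columns. We write $A_j$ for the $j$th column, $s_{ij}=\E A_{ij}^2$ and $S=(s_{ij})$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\|\cdot\|_{\psi_1},\|\cdot\|_{\psi_2}$ are the usual Orlicz norms. Products and squares of vectors are taken entrywise. For convex $f$, we write $f^*$ for its conjugate and $\prox_f(x)=\argmin_y\{f(y)+(x-y)^2/2\}$. Inside an expectation, a scalar function written without an argument is evaluated at an independent $Z\sim\cN(0,1)$.

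\section{Convex regression estimators: sup-norm coupling}\label{sec:main}

\subsection{Formal setup}
Let $\mu_0$ be deterministic, and let $\sL_i,\sff_j:\R\to(-\infty,\infty]$ be closed, proper and convex. For some $K\ge2$ we assume the following.
\begin{enumerate}
\item[(A1)] $1/K\le m/n\le K$. The entries of $A$ are independent and centered, with $s_{ij}\ge 1/(Kn)$ and $\|A_{ij}\|_{\psi_2}\le K/\sqrt n$.
\item[(A2)] The $\xi_i$ are independent of each other and of $A$. Each has a positive density $p_i$ whose logarithm is locally Lipschitz. With $\rho_i=-(\log p_i)'$ and $\bar\rho_i(x)=\operatorname{ess\,sup}_{|t|\le1}|\rho_i(x+t)|$, we have $\|\bar\rho_i(\xi_i)\|_{\psi_1}\le K$.
\end{enumerate}
Gaussian, Laplace, logistic and Student noises satisfy (A2).

A \emph{primal-dual solution} is a pair $(\hat\mu,\hat v)\in\R^n\times\R^m$ such that
\begin{equation}\label{eq:kkt}
\hat v_i\in\partial\sL_i\big(Y_i-(A\hat\mu)_i\big),\qquad \ip{A_j}{\hat v}\in\partial\sff_j(\hat\mu_j)\qquad\text{for all }i,j.
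\end{equation}
If one such pair exists, then every minimizer in \eqref{eq:erm} belongs to one. For the squared loss $x^2/2$, the vector $\hat v$ is the residual.

\subsection{Mean-field equations}
For positive vectors $\sigma,\beta\in\R^m$ and $\tau,b\in\R^n$, define
\begin{align*}
M_j(z)&=\prox_{\sff_j/b_j}(\mu_{0,j}+\tau_jz/b_j),& U_j(z)&=M_j(z)-\mu_{0,j},& P_j(z)&=\tau_jz-b_jU_j(z),\\
R_i(z)&=\prox_{\beta_i\sL_i}(\xi_i+\sigma_iz),& Q_i(z)&=R_i(z)-\xi_i,& V_i(z)&=(\sigma_iz-Q_i(z))/\beta_i.
\end{align*}
These functions are nondecreasing and Lipschitz in $z$. They satisfy $P_j\in\partial\sff_j(M_j)$ and $V_i\in\partial\sL_i(R_i)$.

\begin{definition}\label{def:mf}
The \emph{mean-field equations} are
\begin{equation}\label{eq:mf}
\begin{aligned}
\sigma_i^2&=\sum_js_{ij}\,\E U_j^2,&\qquad \beta_i&=\sum_js_{ij}\,\E U_j'/\tau_j,\\
\tau_j^2&=\sum_is_{ij}\,\E V_i^2,& b_j&=\sum_is_{ij}\,\E V_i'/\sigma_i,
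\end{aligned}
\end{equation}
where expectations are over $Z$ and $\xi$. A solution is \emph{$K$-regular} if
\begin{enumerate}
\item[(i)] all $\sigma_i,\beta_i,\tau_j,b_j$ lie in $[1/K,K]$;
\item[(ii)] $|U_j(0)|\le K$ and $\|V_i(0)\|_{\psi_1}\le K$ for all $i,j$;
\item[(iii)] $\sum_i\E|V_i|Q_i'+\sum_j\E|P_j|U_j'\ge n/K$.
\end{enumerate}
\end{definition}

The integrands in (iii) are the absolute derivatives of $\sL_i(R_i(z))$ and $\sff_j(M_j(z))$. Thus (iii) asks that the loss or the penalty actually vary along the scalar solutions. It excludes pure feasibility problems, in which $\hat v$ can be rescaled freely.

\subsection{The coupling theorem}
Given a solution of \eqref{eq:mf}, define the debiased estimator
\[
\hat\mu^{\mathsf d}_j=\hat\mu_j+\ip{A_j}{\hat v}/b_j .
\]
By \eqref{eq:kkt}, $\hat\mu_j=\prox_{\sff_j/b_j}(\hat\mu_j^{\mathsf d})$.

\begin{theorem}\label{thm:main}
There are universal constants $c_0,C_0>0$ with the following property. Suppose that (A1) and (A2) hold with $2\le K\le n^{c_0}$, and let $(\sigma,\beta,\tau,b)$ be a $K$-regular solution of \eqref{eq:mf}. On an extension of the probability space there is $Z\sim\cN(0,I_n)$ such that, for every $D>0$, the following holds with probability at least $1-C_Dn^{-D}$. A primal-dual solution exists, and every primal-dual solution satisfies
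\[
\max_{j\in[n]}\big|\hat\mu_j-M_j(Z_j)\big|\le\max_{j\in[n]}\Big|\hat\mu_j^{\mathsf d}-\mu_{0,j}-\frac{\tau_j}{b_j}Z_j\Big|\le (K\log n)^{C_0}\,n^{-1/160}.
\]
The constant $C_D$ depends only on $D$.
\end{theorem}

No uniqueness is assumed, either for \eqref{eq:erm} or for \eqref{eq:mf}.

\section{Application: Lasso, quantile regression and interpolation}\label{sec:app}

\subsection{Existence of regular solutions}
Call a convex function $f:\R\to\R$ \emph{$K$-tame} if $f(0)=0$ and
\[
\min(x^2,|x|)/K\le f(x)\le K(1+x^2),\qquad x\in\R .
\]
For suitable $K$, examples include $\lambda|x|^q$ with $\lambda>0$ and $1\le q\le2$, the elastic net, the Huber loss and the quantile losses.

\begin{theorem}\label{thm:exist}
Assume (A1), (A2), $\|\mu_0\|_\infty\le K$ and $\max_i\|\xi_i\|_{\psi_1}\le K$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] (Penalized regression.) All $\sL_i$ and $\sff_j$ are $K$-tame.
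\item[(b)] (Unpenalized regression.) All $\sL_i$ are $K$-tame, all $\sff_j$ vanish, and $m\ge(1+1/K)n$.
\item[(c)] (Interpolation.) Each $\sL_i$ equals $0$ at the origin and $+\infty$ elsewhere, all $\sff_j$ are $K$-tame, and $n\ge(1+1/K)m$.
\end{enumerate}
Then \eqref{eq:mf} has a $K'$-regular solution, with $K'$ depending only on $K$. In particular, Theorem \ref{thm:main} applies for all large $n$.
\end{theorem}

\subsection{Distributional consequences}
Fix any measurable choice of a primal-dual solution, and set $\hat\mu=0$, $\hat v=0$ if none exists. Write $M(Z)=(M_j(Z_j))_{j\in[n]}$.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thm:main}, put $\delta_n=(K\log n)^{C}n^{-1/160}$ for a large universal constant $C$.
\begin{enumerate}
\item If $B$ satisfies (A1) and has the same variances as $A$, the two models can be coupled so that $\|\hat\mu(A)-\hat\mu(B)\|_\infty\le\delta_n$ with probability at least $1-C_Dn^{-D}$.
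\item For every product $E\subset\R^n$ of intervals, which may be points or unbounded,
\[
\big|\Pb(\hat\mu\in E)-\Pb(M(Z)\in E)\big|\le\delta_n .
\]
\item With probability at least $1-C_Dn^{-D}$,
\[
\Big|\#\{j:\hat\mu_j\ne0\}-\sum_j\Pb\big(M_j(Z_j)\neq0\big)\Big|\le n\delta_n .
\]
\item If $K$ is fixed and $n\to\infty$, then for every $x\in\R$,
\[
\Pb\Big(\max_j\frac{b_j^2}{\tau_j^2}(\hat\mu_j^{\mathsf d}-\mu_{0,j})^2\le2\log n-\log\log n+x\Big)\to\exp\big(-\pi^{-1/2}e^{-x/2}\big).
\]
\end{enumerate}
\end{corollary}

For example, if $\sff_j(x)=\lambda|x|$, then for every $j$ the selection probability $\Pb(\hat\mu_j\ne0)$ is within $\delta_n$ of $\Pb(|b_j\mu_{0,j}+\tau_jZ_j|>\lambda)$.

\section{Proof of Theorem \ref{thm:main} via a cavity formula}\label{sec:proof}

\subsection{Conventions and the saddle point formulation}
In Sections \ref{sec:proof}--\ref{sec:com} we put
\[
\Lambda=K\log n,\qquad \eps=n^{-1/40}.
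\]
There the symbols $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ hide factors $\Lambda^C$ with $C$ universal. By taking $c_0$ small and $n$ large, we may assume that $\Lambda^C\eps^{1/4}$ is small for each of the finitely many $C$ that occur. A quantity is \emph{negligible} if it is at most $C_Dn^{-D}$ for every $D$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We intersect polynomially many such events without comment. Recall that $\|A\|\lesssim1$ with probability at least $1-e^{-n}$.

For closed proper convex functions $\psi_j,\phi_i$, consider
\begin{equation}\label{eq:saddle}
\cL(u,v)=-\ip{v}{Au}+\psi(u)-\phi(v),\qquad\psi(u)=\sum_j\psi_j(u_j),\quad\phi(v)=\sum_i\phi_i(v_i).
\end{equation}
Its saddle points are the zeros of the maximal monotone operator
\[
\mathcal T(u,v)=\big(\partial\psi(u)-A^\top v,\ \partial\phi(v)+Au\big).
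\]
For $\omega\in\R^m$ and $\eta\ge0$, let $\sP(\omega,\eta)$ be the saddle point problem with
\[
\psi_j(u)=\sff_j(\mu_{0,j}+u)+\eta u^2/2,\qquad\phi_i(v)=\sL_i^*(v)-\omega_iv+\eta v^2/2 .
\]
Let $\sP_j(\omega,\eta)$ be the same problem with column $j$ deleted. Condition \eqref{eq:kkt} says that $(\hat\mu-\mu_0,\hat v)$ solves $\sP(\xi,0)$. If $(u,v)$ solves $\sP(\omega,\eta)$, then $(u_{-j},v)$ solves $\sP_j(\omega-u_jA_j,\eta)$.

For $\eta>0$ the operator is strongly monotone. The solution $\mathbf x_\eta$ is then unique, and
\begin{equation}\label{eq:stab}
\|\mathbf x-\mathbf x_\eta\|\le\eta^{-1}\operatorname{dist}(0,\mathcal T\mathbf x)\qquad\text{for all }\mathbf x .
\end{equation}
In particular $\mathbf x_\eta$ is $\eta^{-1}$-Lipschitz in $\omega$. If $\mathbf x_0$ solves the problem with $\eta=0$, monotonicity gives $\ip{\mathbf x_\eta}{\mathbf x_\eta-\mathbf x_0}\le0$. This yields the classical inequality (cf.\ \cite{Bro})
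\begin{equation}\label{eq:browder}
\|\mathbf x_0-\mathbf x_\eta\|^2\le\|\mathbf x_0\|^2-\|\mathbf x_\eta\|^2 .
\end{equation}
The solution of least norm, when there is one, equals $\lim_{\eta\downarrow0}\mathbf x_\eta$ and is measurable in the data.

\subsection{The main estimates}
For a general problem \eqref{eq:saddle} and positive parameters $\sigma,\beta,\tau,b$, put
\begin{align*}
U_j(z)&=\argmin_u\{\psi_j(u)+b_ju^2/2-\tau_jzu\},&P_j(z)&=\tau_jz-b_jU_j(z)\in\partial\psi_j(U_j(z)),\\
V_i(z)&=\argmin_v\{\phi_i(v)+\beta_iv^2/2-\sigma_izv\},&Q_i(z)&=\sigma_iz-\beta_iV_i(z)\in\partial\phi_i(V_i(z)).
\end{align*}
For $\sP(\xi,0)$ these are the functions of Section \ref{sec:main}. On vectors, $U$ and $V$ act coordinatewise.

\begin{proposition}[Global law]\label{prop:global}
Let $A$ have both dimensions $\asymp n$ and entries as in (A1). Let $\psi_j,\phi_i$ and the parameters be deterministic, and assume:
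\begin{enumerate}
\item[(G1)] $\sigma_i,\beta_i,\tau_j,b_j\asymp1$ and $|U_j(0)|+|V_i(0)|\lesssim1$;
\item[(G2)] every equation in \eqref{eq:mf} holds up to an error $O(\eps)$;
\item[(G3)] $\sum_i\E|Q_i|V_i'+\sum_j\E|U_j|P_j'\gtrsim n$ and $\sum_i\E|V_i|Q_i'+\sum_j\E|P_j|U_j'\gtrsim n$.
\end{enumerate}
Fix $1$-Lipschitz functions $\Psi,\tilde\Psi$. Then w.o.p.\ $\cL$ has a saddle point, and every saddle point satisfies
\[
|\Psi(u)-\E\Psi(U(Z))|+|\tilde\Psi(v)-\E\tilde\Psi(V(\tilde Z))|\lesssim\sqrt{\eps n},
\]
where $Z,\tilde Z$ are standard Gaussian vectors.
\end{proposition}

In the next two propositions, $h$ is a column of $A$ and $s_i=\E h_i^2$.

\begin{proposition}[Cavity expansion]\label{prop:cavity}
Assume (A1) and (A2), and fix $|x|\lesssim1$. Let $\mathsf v:\R^m\to\R^m$ be measurable and let $\mathsf w:\R^m\to\R^m$ be $\eps^{-1}$-Lipschitz. Put $v=\mathsf v(\xi-xh)$ and $w=\mathsf w(\xi)$. Then w.o.p.
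\[
\Big|\ip hv-\ip hw+x\sum_is_i\rho_i(\xi_i)w_i\Big|\lesssim\frac{\|v-w\|}{\sqrt n}+n^{-1/4}\Big(\frac1\eps+\frac{\|w\|}{\sqrt n}\Big).
\]
\end{proposition}

For random elements $X,X'$, write $X\approx_\delta X'$ if there is a negligible $\varpi$ such that, for all measurable $E$,
\[
\Pb(X\in E)\le e^\delta\,\Pb(X'\in E)+\varpi,\qquad\Pb(X'\in E)\le e^\delta\,\Pb(X\in E)+\varpi .
\]
This relation is preserved by mixing and by applying a common Markov kernel. For bounded parameters it is transitive, with the parameters adding.

\begin{proposition}[Hiding a column]\label{prop:hide}
Let $w\in\R^m$ and $\tau\asymp1$ be deterministic, with $\|w\|\lesssim\sqrt n$, $\|w\|_\infty\lesssim\eps^{-2}$ and $\sum_is_iw_i^2=\tau^2+O(\sqrt\eps)$. Let $\theta:\R\to\R$ be measurable with $\sup|\theta|\lesssim\eps^{-4}$. Take $G\sim\cN(0,I_m)$ and $W_0\sim\cN(0,1)$ independent of each other and of $h$, and put $t=\ip hw+\eps^3W_0$. Then
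\[
\big(t,\ G+\theta(t)h\big)\approx_{O(\sqrt\eps)}(\tau W_0,\ G).
\]
\end{proposition}

\begin{lemma}\label{lem:knothe}
Let $1/n\le\delta\le c$ for a small universal $c$, and let $T\in\R^n$ have a positive density. Suppose that for each $j$ there is a random variable $t_j$ with $|T_j-t_j|\le\delta$ w.o.p.\ and $(t_j,T_{-j})\approx_\delta(W_0,X_j)$, where $W_0\sim\cN(0,1)$ is independent of some random vector $X_j$. Then there is $Z\sim\cN(0,I_n)$, a function of $T$, such that $\|T-Z\|_\infty\le C\delta$ w.o.p.
\end{lemma}

Proposition \ref{prop:global} is proved in Section \ref{sec:global}, and the other three statements in Section \ref{sec:com}.

\subsection{Proof of Theorem \ref{thm:main}}
Fix $j$, and write $h=A_j$ and $s_i=s_{ij}$.

\step1 Let $|x|\lesssim1$ and $\eta\in\{0,\eps\}$. We show that w.o.p.\ the realization of $(\xi,h)$ is such that (G1)--(G3) hold for $\sP_j(\xi-xh,\eta)$. Likewise, w.o.p.\ the realization of $\xi$ is such that they hold for $\sP(\xi,0)$. The parameters are always those of the given regular solution.

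Consider first $\sP(\xi,0)$. Condition (G1) follows from Definition \ref{def:mf}(i),(ii). Each sum over rows in (G2) and (G3) has independent summands, bounded by $O(1+V_i(0)^2)$ apart from the weights $s_{ij}$. By truncation and Hoeffding's inequality, the sums in (G2) are within $O(n^{-1/2})$ of their means, and those in (G3) within $O(\sqrt n)$. This gives (G2) and the second half of (G3).

For the first half, let $k(y,e)$ be the joint density of $(\xi_i,\xi_i+\sigma_iZ)$. In these variables $Q_i=\prox_{\beta_i\sL_i}(e)-y$. Hence
\[
\Pb(|Q_i|\le r)\le2r\int\sup_yk(y,e)\,de\le2r\iint|\partial_yk|\,dy\,de\le2r\big(\E|\rho_i(\xi_i)|+\sigma_i^{-1}\big)\lesssim r.
\]
It follows that $\E|Q_i|V_i'\ge r\,\E V_i'-O(r^2)$. The equation for $b_j$ gives $\sum_i\E V_i'\gtrsim n$. A small $r\asymp1$ therefore yields $\sum_i\E|Q_i|V_i'\gtrsim n$.

Passing to $\sP_j(\xi-xh,\eta)$ deletes one term from each sum over columns. By strong convexity of the scalar problems, it also changes each of $U,P,V,Q$ coordinatewise by $O(\eps(1+|z|))$. Each expectation in (G2) and (G3) then changes by $O(\eps)$, as one sees by Gaussian integration by parts. This proves the claim.

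\step2 Let $\mathsf w(\omega)$ be the dual part of the solution of $\sP_j(\omega,\eps)$. Define
\[
w=\mathsf w(\xi),\qquad g_j=\ip hw,\qquad\hat b_j=\sum_is_i\rho_i(\xi_i)w_i .
\]
Both $w$ and $\hat b_j$ are functions of $(\xi,A_{-j})$, where $A_{-j}$ is $A$ with column $j$ deleted. We claim that w.o.p.
\begin{equation}\label{eq:w}
\|w\|\lesssim\sqrt n,\qquad\sum_is_iw_i^2=\tau_j^2+O(\sqrt\eps),\qquad\hat b_j=b_j+O(\sqrt\eps),\qquad\|w\|_\infty\lesssim\eps^{-2}.
\end{equation}
For the first three bounds, apply Proposition \ref{prop:global} conditionally on $\xi$ to the $O(1)$-Lipschitz functions
\[
\|v\|,\qquad\Big(n\sum_is_iv_i^2\Big)^{1/2},\qquad\sqrt n\sum_is_i\rho_i(\xi_i)v_i .
\]
The resulting sums concentrate in $\xi$ as in Step 1. Their means are identified by \eqref{eq:mf} and the integration by parts formula
\begin{equation}\label{eq:score}
\E[\rho_i(\xi_i)V_i]=\E V_i'/\sigma_i .
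\end{equation}

For the last bound, delete row $i$ as well. Applying \eqref{eq:stab} at the point $(U(0),V(0))$ shows that the solution of the smaller problem has norm $O(\sqrt n/\eps)$. That solution is independent of row $i$ of $A$. Append to it the dual coordinate $V_i(0)$. The resulting point $\mathbf x$ satisfies $\operatorname{dist}(0,\mathcal T\mathbf x)\lesssim1/\eps$ w.o.p.\ for $\sP_j(\xi,\eps)$. So \eqref{eq:stab} gives $|w_i-V_i(0)|\lesssim\eps^{-2}$.

By independence of $h$ and $w$, we also have $|g_j|\lesssim1$ w.o.p.

\step3 Let $G\sim\cN(0,I_m)$ be independent of $(A,\xi)$; the same $G$ is used for all $j$. We treat the original problem and a surrogate together, by taking
\begin{equation}\label{eq:cases}
(\omega,\eta,\delta)=(\xi,\,0,\,\eps^{1/4})\qquad\text{or}\qquad(\omega,\eta,\delta)=(\xi+\eps^4G,\,\eps,\,\eps^3).
\end{equation}
For fixed $|x|\lesssim1$, let $v^x$ be the dual part of the least norm solution of $\sP_j(\omega-xh,\eta)$. Set $v^x=0$ if there is no solution; by Step 1 this has negligible probability.

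We have $\|v^x-w\|\lesssim\delta\sqrt n$ w.o.p. In the second case this is the Lipschitz property of $\mathsf w$. In the first, Step 1 and Proposition \ref{prop:global} show that the squared norms of the solutions of $\sP_j(\xi-xh,0)$ and $\sP_j(\xi-xh,\eps)$ differ by $O(\sqrt\eps\,n)$. Then \eqref{eq:browder} gives $\|v^x-\mathsf w(\xi-xh)\|\lesssim\eps^{1/4}\sqrt n$, while $\|\mathsf w(\xi-xh)-w\|\lesssim1/\eps$.

Proposition \ref{prop:cavity}, applied conditionally on $(A_{-j},G)$, now gives w.o.p.
\begin{equation}\label{eq:pinned}
\ip h{v^x}=g_j-\hat b_jx+O(\delta).
\end{equation}

\step4 Choose a deterministic $x_*\asymp1$ so large that w.o.p.
\[
x_*>|U_j(0)|+3,\qquad\hat b_j(x_*-3)\ge|g_j|+|P_j(0)|+2 .
\]
By a union bound, \eqref{eq:pinned} holds on the grid $\eps^3\mathbb Z\cap[-x_*,x_*]$. Let $(u,v)$ be any solution of $\sP(\omega,\eta)$. Monotonicity of the operator with column $j$ deleted gives, at every grid point,
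\begin{equation}\label{eq:mono}
(u_j-x)\big(\ip hv-\ip h{v^x}\big)\le0 .
\end{equation}
If $u_j\ge x_*-1$, a grid point in $[x_*-3,x_*-2]$ gives $\ip hv<P_j(0)$. This contradicts $\ip hv-\eta u_j\in\partial\sff_j(\mu_{0,j}+u_j)$, because $u_j>|U_j(0)|$. The negative side is symmetric, so $|u_j|<x_*-1$. Using \eqref{eq:mono} at the nearest grid points strictly on either side of $u_j$, we obtain the cavity formula
\begin{equation}\label{eq:cav}
\ip hv+\hat b_ju_j=g_j+O(\delta).
\end{equation}

In the first case of \eqref{eq:cases}, a solution exists w.o.p.\ by Step 1. By \eqref{eq:w} and \eqref{eq:cav}, every primal-dual solution satisfies
\begin{equation}\label{eq:debias}
b_j(\hat\mu_j^{\mathsf d}-\mu_{0,j})=g_j+O(\eps^{1/4}).
\end{equation}
In the second case, denote the solution by $(\tilde u,\tilde v)$, and put $\tilde T_k=b_k\tilde u_k+\ip{A_k}{\tilde v}$ for $k\in[n]$. Let $\mathsf x(t)$ be the projection onto $[-x_*,x_*]$ of
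\[
\argmin_x\big\{\sff_j(\mu_{0,j}+x)+(\eps+\hat b_j)x^2/2-tx\big\}.
\]
On the event \eqref{eq:w}, the map $\mathsf x$ is $O(1)$-Lipschitz and is determined by $(\xi,A_{-j})$. Formula \eqref{eq:cav} gives
\begin{equation}\label{eq:surr}
\tilde T_j=g_j+O(\sqrt\eps),\qquad\tilde u_j=\mathsf x(g_j)+O(\eps^3).
\end{equation}

\step5 Take further independent variables $W\sim\cN(0,I_n)$ and $W_0\sim\cN(0,1)$. Put
\[
T=\tilde T+\eps W,\qquad t_j=g_j+\eps^3W_0 .
\]
Condition on $(\xi,A_{-j})$, in the event where \eqref{eq:w} holds and $\|A_{-j}\|\lesssim1$. For $y\in\R^m$, let $\Gamma(y)=(b_ku_k+\ip{A_k}v)_{k\ne j}$, where $(u,v)$ solves $\sP_j(\xi+y,\eps)$. This map is $O(1/\eps)$-Lipschitz, and $\tilde T_{-j}=\Gamma(\eps^4G-\tilde u_jh)$. By \eqref{eq:surr}, w.o.p.
\[
\big\|\tilde T_{-j}-\Gamma\big(\eps^4G-\mathsf x(t_j)h\big)\big\|\lesssim\eps^2 .
\]
Two Gaussian vectors with covariance $\eps^2I$ and means at distance $O(\eps^2)$ are related by $\approx_{O(\eps)}$, since their log-likelihood ratio is $O(\eps)$ w.o.p.\ under both laws. Combine this with Proposition \ref{prop:hide} for $\theta=-\eps^{-4}\mathsf x$, and average over $(\xi,A_{-j})$. We get
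\[
(t_j,T_{-j})\approx_{O(\eps)}\Big(t_j,\ \Gamma\big(\eps^4G-\mathsf x(t_j)h\big)+\eps W_{-j}\Big)\approx_{O(\sqrt\eps)}\big(\tau_jW_0,\ \Gamma(\eps^4G)+\eps W_{-j}\big).
\]
The two components on the right are independent. Also $|T_j-t_j|\lesssim\sqrt\eps$ w.o.p.

These statements hold for every $j$ with the same vector $T$. Lemma \ref{lem:knothe}, applied to $(T_j/\tau_j)_j$, gives $Z\sim\cN(0,I_n)$ with $\max_j|g_j-\tau_jZ_j|\lesssim\sqrt\eps$ w.o.p. Together with \eqref{eq:debias} and $\eps^{1/4}=n^{-1/160}$, this proves the second inequality of the theorem. The first holds because proximal maps are $1$-Lipschitz.\qed

\section{Proof of the global law}\label{sec:global}

We work under the hypotheses of Proposition \ref{prop:global}.

\subsection{A comparison inequality}

\begin{lemma}\label{lem:gordon}
Let $\alpha,\gamma$ be nonnegative vectors. Let $\cU,\cV$ be nonempty families of vectors, possibly with repetitions, such that for all $u\in\cU$ and $v\in\cV$,
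\[
\|u\|\lesssim\sqrt n,\quad\|u\|_\infty\le\eps^{-2},\quad\|v\|_\infty\lesssim1,\quad\|Su^2-\alpha^2\|_\infty\le\eps^2,\quad\|S^\top v^2-\gamma^2\|_\infty\le\eps^2 .
\]
Let $c_1:\cU\to\R$ be bounded below and $c_2:\cV\to\R$ be bounded. With probability at least $1-2e^{-\eps^2n}$,
\begin{multline*}
\inf_{\cU}\sup_{\cV}\{-\ip v{Au}+c_1(u)-c_2(v)\}\\
\ge\E\sup_{\cV}\{\ip{\alpha g}v-c_2(v)\}+\E\inf_{\cU}\{c_1(u)-\ip{\gamma z}u\}-O(\eps n),
\end{multline*}
where $g,z$ are independent standard Gaussian vectors.
\end{lemma}

\begin{proof}
Partition space into cubes of side $1/n$. In each cube meeting $\cU$, keep one member whose value of $c_1$ is within $1$ of the infimum over that cube. Do the same for $\cV$ and $c_2$. On $\{\|A\|\lesssim1\}$ this costs $O(1)$ on both sides. So we may assume $\log|\cU|+\log|\cV|\lesssim n$. For an array $X=(X_{uv})$, let
\[
F(X)=-\eps\log\sum_u\Big(\sum_ve^{(X_{uv}+c_1(u)-c_2(v))/\eps}\Big)^{-1}.
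\]
This is within $O(\eps n)$ of the corresponding min-max value. Write $F_A$ for its value at $X_{uv}=-\ip v{Au}$. Let $A^{\mathsf G}$ have independent $\cN(0,s_{ij})$ entries.

\emph{Reduction to Gaussian entries.} For $\ell=1,2,3$ we have $|\partial^\ell F_A/\partial A_{ij}^\ell|\lesssim\eps^{1-3\ell}$. Thus $H=e^{-\eps F_A}$ has third derivative $O(\eps^{-7})H$ and logarithmic derivative $O(1/\eps)$ in each entry. Expand at $A_{ij}=0$, conditionally on the other entries. The first two moments match, so replacing this entry by a Gaussian one multiplies $\E H$ by $1+O(\eps^{-7}n^{-3/2})$. Moreover $F_{A^{\mathsf G}}$ is an $O(\sqrt n)$-Lipschitz function of the standardized entries. Gaussian concentration gives
\[
\E e^{-\eps F_A}\le\exp\big(-\eps\,\E F_{A^{\mathsf G}}+O(\eps^2n+\eps^{-7}\sqrt n)\big).
\]
Since $\eps^{-7}\sqrt n\le\eps^2n$, Markov's inequality shows that $F_A\ge\E F_{A^{\mathsf G}}-O(\eps n)$ with probability at least $1-e^{-\eps^2n}$.

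\emph{Gaussian interpolation.} Let $X'_{uv}=\ip{\alpha g}v-\ip{\gamma z}u$. Let $\Delta(u,v;u',v')$ be the covariance of the array $-\ip v{A^{\mathsf G}u}$ minus that of $X'$. Insert the identity $vv'=\frac12(v^2+v'^2)-\frac12(v-v')^2$ and its analogue for $u$. The constraints on $Su^2$ and $S^\top v^2$ give, for any fixed $u^\circ\in\cU$,
\[
\Delta(u,v;u',v')=\frac14\sum_{i,j}s_{ij}(v_i-v_i')^2(u_j-u_j')^2-\ip{\gamma^2}{(u^\circ)^2}+O(\eps^2n).
\]
The gradient of $F$ is a probability distribution on $\cU\times\cV$. Let $(u,v)$ and $(u',v')$ be independent samples from it, and let $v''$ be a conditionally independent copy of $v$ given $u$. Differentiating $F$ twice shows that, along the usual interpolation from $X'$ to the Gaussian bilinear array, $\E F$ has derivative
\[
\frac1{2\eps}\,\E\big[\Delta(u,v;u,v)-2\Delta(u,v;u,v'')+\Delta(u,v;u',v')\big].
\]
The constant part of $\Delta$ cancels. The quartic part vanishes in the first two terms and is nonnegative in the third. Hence $\E F_{A^{\mathsf G}}\ge\E F(X')-O(\eps n)$. Finally, the min-max value for $X'$ splits into the two terms in the statement.
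\end{proof}

\subsection{Quadratic growth}
Normalize $\psi_j(U_j(0))=\phi_i(V_i(0))=0$. The subgradient relations then give $|\psi_j(U_j(z))|+|\phi_i(V_i(z))|\lesssim1+z^2$. Put
\begin{gather*}
\chi_i=\E V_i'/\sigma_i,\qquad\bar\chi_j=\E U_j'/\tau_j,\\
\cL_*=\cL_{\mathsf r}+\cL_{\mathsf c},\qquad\cL_{\mathsf r}=\sum_i\E[\sigma_iZV_i-\phi_i(V_i)],\qquad\cL_{\mathsf c}=\sum_j\E[\psi_j(U_j)-\tau_jZU_j].
\end{gather*}
By (G1) and (G2), $\sum_i\chi_i\asymp n$ and $\E\|U(Z)\|^2\asymp n$.

Choose $R_0\asymp1$ so that $R_0\sqrt n/3$ bounds $\E\|U(Z)\|$ and $\E\|V(\tilde Z)\|$, and also bounds $\|V(g)\|$ whenever $\|g\|_\infty\le2\log n$. Let $\mathcal B_u,\mathcal B_v$ be the balls of radius $R_0\sqrt n$ about the origin. Note that $\psi\ge-O(n)$ on $\mathcal B_u$.

\begin{proposition}\label{prop:growth}
For a fixed $1$-Lipschitz $\Psi$, w.o.p.\ every $u\in\mathcal B_u$ with $\psi(u)<\infty$ satisfies
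\[
\sup_{v\in\mathcal B_v}\cL(u,v)\ge\cL_*+\Lambda^{-C}\big(\Psi(u)-\E\Psi(U(Z))\big)^2-O(\eps n).
\]
\end{proposition}

\begin{proof}
We use the following identity twice. If $D,W$ are $O(1)$-Lipschitz and $0\le t\le1$, then
\begin{equation}\label{eq:shift}
\E\Big[D(Z)\big\{W(Z+t\sgn D(Z))-W(Z)\big\}\Big]=t\,\E|D|W'+O\big(t^2(1+|D(0)|)\big).
\end{equation}
Indeed, the left side equals $\int_0^t\E[D_+(Z)W'(Z+y)+D_-(Z)W'(Z-y)]\,dy$. One then moves the shift by $y$ onto $D_\pm$ and the Gaussian density.

\step1 We partition the admissible $u$ into cells. Let $J=\{j:|u_j|>\eps^{-2}\}$, so that $|J|\lesssim\eps^4n$. Put $\bar u=u\mathbf 1_{J^c}$, and let $p$ be $u\mathbf 1_J$ rounded to an integer vector. Then
\begin{equation}\label{eq:split}
\|u-\bar u-p\|\lesssim\eps^2\sqrt n,\qquad\|u-\bar u\|_1\lesssim\eps^2n .
\end{equation}
Within a cell we require that $(J,p)$ be constant, that $S\bar u^2$ vary by at most $\eps^2$ in $\ell_\infty$, and that $\|\bar u\|$ and $\Psi(u)$ vary by at most $1$.

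There are $\exp(O(\eps^4n))$ choices of $(J,p)$. The vector $S\bar u^2$ is $\|\bar u\|^2$ times a convex combination of the columns of $S$, and $\|\bar u\|^2s_{ij}\lesssim1$. By sampling columns and applying Hoeffding's inequality (Maurey's argument), it is within $\eps^2/4$ in $\ell_\infty$ of $\|\bar u\|^2$ times an average of $O(\eps^{-4})$ columns. Since $\eps^{-4}\le\eps^4n$, a total of $\exp(O(\eps^4n))$ cells suffices. It is therefore enough to treat one cell, with failure probability $C\exp(-\eps^2n/\Lambda^C)$.

Fix a cell and a point $u^\circ$ in it. Define
\[
\alpha^2=S(\bar u^\circ)^2,\qquad\lambda=\frac{\|\bar u^\circ\|}{(\E\|U(Z)\|^2)^{1/2}},\qquad\nu=\frac{\|p\|}{\sqrt n},\qquad t=\Lambda^{-C_1}(|\lambda-1|+\nu).
\]
Here $\lambda,\nu\lesssim1$. The large constant $C_1$ ensures $t\le1$ and is fixed in Step 5. Implicit constants before that step do not depend on it.

\step2 Let $r=-Ap$. Its coordinates are independent and centered, with $\E r_i^2\gtrsim\nu^2$ and $\|r_i\|_{\psi_2}\lesssim\nu$. H\"older's inequality gives $\E|r_i|\gtrsim\nu$. Put
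\[
D_i(z)=(\lambda-1)Q_i(z)+r_i .
\]
For any real $a$ we have $\E|a+r_i|\ge(|a|+\E|r_i|)/3$. By sub-Gaussian concentration, with the required probability we have $\|r\|\lesssim\sqrt n$ and
\begin{equation}\label{eq:r}
\sum_i\big(r_i\,\E V_i+t\,\E_Z|D_i|V_i'\big)\ge\frac t3|\lambda-1|\sum_i\E|Q_i|V_i'+\Lambda^{-C}t\nu n-\eps n .
\end{equation}
From now on we condition on the columns in $J$, in this event.

\step3 Define the test functions and their variance profile by
\[
v_i(z)=V_i\big(z+t\sgn D_i(z)\big),\qquad\Delta_i=v_i-V_i=O(t),\qquad\gamma_j^2=\sum_is_{ij}\,\E v_i^2 .
\]
Then $|\gamma_j-\tau_j|\lesssim t+\eps$. Let $\cV$ consist of those vectors $v(g)$ with $\|g\|_\infty\le\log n$ and $\|S^\top v(g)^2-\gamma^2\|_\infty\le\eps^2$. We have $\cV\subset\mathcal B_v$ and $|\phi|\lesssim n$ on $\cV$. For a standard Gaussian $g$, w.o.p.\ $v(g)\in\cV$.

On $\{\|A\|\lesssim1\}$, \eqref{eq:split} gives, for $u$ in the cell and $v\in\cV$,
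\[
\cL(u,v)=-\ip v{A\bar u}+\psi(u)-\big(\phi(v)-\ip rv\big)+O(\eps^2n).
\]
Apply Lemma \ref{lem:gordon} to the columns outside $J$, and bound the first expectation there by evaluating at $v(g)$. With the required probability,
\begin{equation}\label{eq:aux}
\inf_{u\in\text{cell}}\sup_{v\in\mathcal B_v}\cL(u,v)\ge\E_z\inf_{u\in\text{cell}}\big\{\mathcal R+\psi(u)-\ip{\gamma z}{\bar u}\big\}-O(\eps n),
\end{equation}
where $\mathcal R=\sum_i\E[(\alpha_iZ+r_i)v_i-\phi_i(v_i)]$.

The subgradient inequality at $v_i$ gives $\phi_i(v_i)\le\phi_i(V_i)+Q_i\Delta_i+O(t^2)$. Also, since $\sigma_iZ=Q_i+\beta_iV_i$,
\[
\alpha_iZ+r_i-Q_i=D_i+\lambda\beta_iV_i+(\alpha_i-\lambda\sigma_i)Z .
\]
Using \eqref{eq:shift} and \eqref{eq:r}, we obtain
\begin{equation}\label{eq:rows}
\begin{aligned}
\mathcal R\ge{}&\cL_{\mathsf r}+\sum_i\chi_i(\alpha_i\sigma_i-\sigma_i^2)+\lambda\sum_i\beta_i\,\E V_i\Delta_i+\frac t3|\lambda-1|\sum_i\E|Q_i|V_i'\\
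&+\Lambda^{-C}t\nu n-O\Big(t\sum_i|\alpha_i-\lambda\sigma_i|+(t^2+\eps)n\Big).
\end{aligned}
\end{equation}

\step4 We now bound the other terms in \eqref{eq:aux}. Outside expectations, write $U=U(z)$ and $P=P(z)$. Put $z_j'=z_j+t\sgn((\lambda-1)U_j)$. Let $\ip xy_{(i)}=\sum_js_{ij}x_jy_j$, with norm $\|\cdot\|_{(i)}$.

Call $z$ \emph{typical} if $\|z\|_\infty\le\log n$, if $|\Psi(U)-\E\Psi(U)|\le\log n$, and if each of the sums
\begin{gather*}
\|U\|^2,\qquad n\|U\|_{(i)}^2\ \ (\text{all }i),\qquad\sum_j\big(\psi_j(U_j)-\tau_jz_jU_j\big),\\
\sum_j(\gamma_j-\tau_j)z_jU_j,\qquad\sum_j(\lambda-1)U_j\big(P_j(z_j')-P_j\big)
\end{gather*}
is within $\eps n$ of its mean. These sums have independent terms of size $O(1+z_j^2)$, so $z$ is typical w.o.p. The infimum in \eqref{eq:aux} is always at least $-O(n+\|z\|^2)$. Atypical $z$ therefore cost a negligible amount.

Fix a typical $z$ and any $u$ in the cell, and put $d=\|\bar u-\lambda U\|/\sqrt n\lesssim1$. We have $\alpha_i=\|\bar u\|_{(i)}+O(\eps)$ and $\sigma_i=\|U\|_{(i)}+O(\eps)$. In particular,
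\begin{equation}\label{eq:alpha}
|\alpha_i-\lambda\sigma_i|\lesssim d+\eps .
\end{equation}
Let $B_j=\psi_j(u_j)-\psi_j(U_j)-P_j(u_j-U_j)$. By \eqref{eq:split} and the definition of $P_j$,
\begin{equation}\label{eq:cols}
\psi(u)-\ip{\gamma z}{\bar u}=\cL_{\mathsf c}-\sum_jb_jU_j(\bar u_j-U_j)-\sum_j(\gamma_j-\tau_j)z_j\bar u_j+\sum_jB_j+O(\eps n).
\end{equation}
We treat the three sums in turn.

By (G2), $b_j=\sum_is_{ij}\chi_i+O(\eps)$. Hence
\[
\sum_i\chi_i(\alpha_i\sigma_i-\sigma_i^2)-\sum_jb_jU_j(\bar u_j-U_j)=\sum_i\chi_i\Big(\|\bar u\|_{(i)}\|U\|_{(i)}-\ip{\bar u}U_{(i)}\Big)+O(\eps n).
\]
Put $\lambda_i=\|\bar u\|_{(i)}/\|U\|_{(i)}\lesssim1$. Multiplying the $i$th bracket by $2\lambda_i$ gives $\|\bar u-\lambda_iU\|_{(i)}^2$, so the bracket is $\gtrsim\|\bar u-\lambda_iU\|^2/n$. Since $\lambda\|U\|=\|\bar u\|+O(\eps\sqrt n)$, the triangle inequality gives $d\sqrt n\le2\|\bar u-\lambda_iU\|+O(\eps\sqrt n)$. Therefore
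\begin{equation}\label{eq:one}
\sum_i\chi_i(\alpha_i\sigma_i-\sigma_i^2)-\sum_jb_jU_j(\bar u_j-U_j)\ge\Lambda^{-C}d^2n-O(\eps n).
\end{equation}

Next use typicality, the inequality $(\gamma_j-\tau_j)\tau_j\le(\gamma_j^2-\tau_j^2)/2$, and (G2):
\begin{equation}\label{eq:two}
\begin{aligned}
\sum_j(\gamma_j-\tau_j)z_j\bar u_j&\le\frac\lambda2\sum_j\bar\chi_j(\gamma_j^2-\tau_j^2)+O\big((td+\eps)n\big)\\
&=\lambda\sum_i\beta_i\,\E V_i\Delta_i+O\big((td+t^2+\eps)n\big).
\end{aligned}
\end{equation}

Finally, the subgradient inequalities at $U_j(z_j')$ and at $U_j$ give
\[
B_j\ge\big(P_j(z_j')-P_j\big)\big(u_j-U_j(z_j')\big).
\]
The first factor is $O(t)$. The second equals $(\lambda-1)U_j+(u_j-\lambda U_j)+O(t)$. By \eqref{eq:split}, typicality and \eqref{eq:shift},
\begin{equation}\label{eq:three}
\sum_jB_j\ge t|\lambda-1|\sum_j\E|U_j|P_j'-O\big((td+t^2+\eps)n\big).
\end{equation}

\step5 Add \eqref{eq:rows} and \eqref{eq:cols}, and use \eqref{eq:alpha}, \eqref{eq:one}--\eqref{eq:three} and the first half of (G3). The terms containing $\E V_i\Delta_i$ cancel, leaving
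\[
\mathcal R+\psi(u)-\ip{\gamma z}{\bar u}\ge\cL_*+n\Big\{\Lambda^{-C}\big(d^2+t(|\lambda-1|+\nu)\big)-\Lambda^C(td+t^2+\eps)\Big\}.
\]
For $C_1$ large, the right side is at least
\[
\cL_*+\Lambda^{-C'}n\big(d+|\lambda-1|+\nu\big)^2-O(\eps n).
\]
On the other hand, \eqref{eq:split} gives
\[
|\Psi(u^\circ)-\E\Psi(U)|\lesssim1+\|u-U\|\lesssim\sqrt n\,\big(d+|\lambda-1|+\nu+\eps^2\big).
\]
Insert these bounds in \eqref{eq:aux}. Since $\Psi$ varies by at most $1$ on the cell, the claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:global}}
The restriction of $\cL$ to $\mathcal B_u\times\mathcal B_v$ has a saddle point, because its maximal monotone operator has bounded domain. Let $(u,v)$ be any such point. The hypotheses are symmetric under exchanging rows and columns, which replaces $(A,\cL,\cL_*)$ by $(-A^\top,-\cL,-\cL_*)$. Proposition \ref{prop:growth} and its mirror image give w.o.p.
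\begin{align*}
\cL(u,v)&\ge\cL_*+\Lambda^{-C}\big(\Psi(u)-\E\Psi(U(Z))\big)^2-O(\eps n),\\
\cL(u,v)&\le\cL_*-\Lambda^{-C}\big(\tilde\Psi(v)-\E\tilde\Psi(V(\tilde Z))\big)^2+O(\eps n).
\end{align*}
Subtracting proves the required estimate for all restricted saddle points.

Apply this also with $\Psi,\tilde\Psi$ equal to the Euclidean norms. All restricted saddle points then lie in the balls of half the radius. By convexity, they are saddle points of the unrestricted problem. The set of unrestricted saddle points is convex, and its intersection with $\mathcal B_u\times\mathcal B_v$ is nonempty and lies in the smaller balls. Hence it has no points outside $\mathcal B_u\times\mathcal B_v$.\qed

\section{Remaining proofs for Section \ref{sec:proof}}\label{sec:com}

In the first two proofs we condition on $\{\|h\|_\infty\le\Lambda/\sqrt n\}$, which holds w.o.p. This preserves independence, and changes the means and variances of the $h_i$ by negligible amounts.

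\subsection{Proof of Proposition \ref{prop:cavity}}
Let $\zeta=n^{-1/4}$, and let $G$ be a new independent standard Gaussian vector. Put
\[
\xi'=\xi-xh,\qquad\omega=\xi+\zeta G,\qquad\tilde w=\mathsf w(\omega).
\]
Then $\|\tilde w-w\|\lesssim\zeta\sqrt n/\eps$ w.o.p., and $\tilde w-w$ is independent of $h$. Replacing $w$ by $\tilde w$ therefore changes both sides of the claimed inequality by $O(\zeta/\eps)$. It suffices to prove the claim for $\tilde w$.

Given $(\xi',\omega)$, the vector $v-\tilde w$ is fixed and the $h_i$ are independent. The conditional law of $h_i$ is its original law reweighted by
\[
y\longmapsto p_i(\xi_i'+xy)\exp\big(-(\omega_i-\xi_i'-xy)^2/(2\zeta^2)\big).
\]
We have $\omega_i-\xi_i'=\zeta G_i+xh_i$, and w.o.p.\ $\max_i(|G_i|+\bar\rho_i(\xi_i))\lesssim1$. On this event, uniformly for $|y|\le\Lambda/\sqrt n$, the weight is proportional to
\[
\exp\big(xyG_i/\zeta+O(n^{-1/2})\big)=1+xyG_i/\zeta+O(n^{-1/2}).
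\]
Consequently $\E[h_i\mid\xi',\omega]=xs_iG_i/\zeta+O(1/n)$. The conditional Hoeffding inequality gives w.o.p.
\begin{equation}\label{eq:tilt}
\ip h{v-\tilde w}=\frac x\zeta\sum_is_iG_iv_i-\frac x\zeta\sum_is_iG_i\tilde w_i+O\Big(\frac{\|v-\tilde w\|}{\sqrt n}\Big).
\end{equation}
Since $G$ is independent of $v$, the first term on the right is $O(\|v\|/(\zeta n))$ w.o.p.

For the second term, condition on $\omega$ alone. The variable $X_i=G_i/\zeta-\rho_i(\xi_i)$ is the logarithmic derivative of the conditional density of $\xi_i$, evaluated at $\xi_i$. The $X_i$ are thus conditionally independent and centered, and the coefficients $a_i=s_i\tilde w_i$ are fixed. For $q\ge2$, the Marcinkiewicz--Zygmund inequality gives
\[
\E\Big[\Big|\sum_ia_iX_i\Big|^q\,\Big|\,\omega\Big]\le(Cq\|a\|)^q\sum_i\E\big[|X_i|^q\mid\omega\big].
\]
Divide by $\|a\|^q$ and take expectations, using $\E|X_i|^q\le(CKq/\zeta)^q$. With $q=\log^2n$, Markov's inequality shows that w.o.p.
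\[
\frac1\zeta\sum_is_iG_i\tilde w_i=\sum_is_i\rho_i(\xi_i)\tilde w_i+O\Big(\frac{\|\tilde w\|}{\zeta n}\Big).
\]
Insert this in \eqref{eq:tilt}, and use $\|v\|\le\|\tilde w\|+\|v-\tilde w\|$.\qed

\subsection{Proof of Proposition \ref{prop:hide}}
We use Sakhanenko's inequality \cite{Sak}; see also \cite{GZ}. For $q>2$, independent centered variables $X_1,\dots,X_m$ can be coupled with a centered normal variable $N$ of variance $\sum_i\E X_i^2$ so that
\begin{equation}\label{eq:sak}
\E\Big|\sum_iX_i-N\Big|^q\le C_q\sum_i\E|X_i|^q ,
\end{equation}
where $C_q$ depends only on $q$.

Let $\varphi_a$ be the $\cN(0,a^2)$ density. Call $(t,y)\in\R\times\R^m$ \emph{good} if
\[
|t|+\|y\|_\infty\lesssim1,\qquad\Big|\sum_is_i(y_i^2-1)\Big|+\Big|\sum_is_iw_iy_i\Big|\lesssim\eps^{-4}n^{-1/2}.
\]
With suitable implicit constants, both random pairs in the proposition are good w.o.p. For the second pair this is Gaussian concentration. For the first, use in addition $\|\theta(t)h\|_\infty\lesssim\eps^{-4}n^{-1/2}$ and $\|w\|_1\lesssim n$.

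With respect to $dt\otimes\cN(0,I_m)(dy)$, the second pair has density $\varphi_\tau(t)$. The first has density
\begin{equation}\label{eq:dens}
\E\Big[\varphi_{\eps^3}(t-\ip hw)\prod_ie^{\theta y_ih_i-\theta^2h_i^2/2}\Big],\qquad\theta=\theta(t).
\end{equation}
Fix a good $(t,y)$, and recall that $n^{-1/2}=\eps^{20}$. Taylor expansion gives
\[
\E e^{\theta y_ih_i-\theta^2h_i^2/2}=1+\tfrac12\theta^2s_i(y_i^2-1)+O(\eps^{-12}n^{-3/2}).
\]
The product of these factors is $e^{O(\eps^8)}$. Up to this product, \eqref{eq:dens} is the expectation of $\varphi_{\eps^3}(t-\ip hw)$ under a tilted product law.

Under the tilted law, $h_i$ has mean $\theta s_iy_i+O(\eps^{-8}n^{-3/2})$ and variance $s_i+O(\eps^{-4}n^{-3/2})$. So $\ip hw$ has mean $O(\eps^{12})$ and variance $\tau^2+O(\sqrt\eps)$. Its summands are bounded by $O(\eps^{18})$. By \eqref{eq:sak} with $q$ large, for each $D$ it can be coupled to a normal variable $N$ with the same mean and variance so that $|\ip hw-N|\le\eps^{10}$ outside probability $C_Dn^{-D}$.

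If $|a-a'|\le\eps^{10}$, then $\varphi_{\eps^3}(a)\le e^\eps\varphi_{\eps^3}(a')$ unless $|a|>\eps^3\log n$, in which case $\varphi_{\eps^3}(a)$ is negligible. Hence \eqref{eq:dens} equals $e^{O(\eps)}\E\varphi_{\eps^3}(t-N)$ up to a negligible additive error. As $|t|\lesssim1$, the last expectation is $e^{O(\sqrt\eps)}\varphi_\tau(t)$. Integrating over the good set proves both required inequalities.\qed

\subsection{Proof of Lemma \ref{lem:knothe}}
Let $\Phi$ be the standard normal distribution function, and put $F_j(s)=\Pb(T_j\le s\mid T_1,\dots,T_{j-1})$. The variables $Z_j=\Phi^{-1}(F_j(T_j))$ are independent and standard normal.

Fix $D$, and let $\ell=\sqrt{2D\log n}$. Fix $s\in\delta\mathbb Z\cap[-\ell-2,0]$. The event $B=\{F_j(s)>e^{4\delta}\Phi(s+\delta)\}$ is determined by $T_{-j}$. Apply the hypothesis to $\{t_j\le s+\delta\}\cap B$, and then in the reverse direction to $B$. For a negligible $\varpi$,
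\[
e^{4\delta}\Phi(s+\delta)\Pb(B)\le\Pb(t_j\le s+\delta,\,B)+\varpi\le e^{2\delta}\Phi(s+\delta)\Pb(B)+4\varpi .
\]
Since $\delta\Phi(s)$ is at least a fixed negative power of $n$, the probability of $B$ is negligible. In the same way, $F_j(s)\ge e^{-4\delta}\Phi(s-\delta)$ w.o.p. The function $(\log\Phi)'$ has a positive lower bound on $(-\infty,1]$. So w.o.p.
\[
\Phi(s-C\delta)\le F_j(s)\le\Phi(s+C\delta)
\]
with a universal $C$. Applying the argument to $1-F_j$ gives the same bounds for $s\in\delta\mathbb Z\cap[0,\ell+2]$. By monotonicity, $|Z_j-T_j|\le(C+1)\delta$ whenever $|T_j|\le\ell+1$. That condition fails with probability at most $C_Dn^{-D}$. A union bound over $j$ finishes the proof, since $D$ is arbitrary.\qed

\section{Proofs for Section \ref{sec:app}}\label{sec:appproof}

\subsection{Proof of Theorem \ref{thm:exist}}
Here $c,C>0$ depend only on $K$. Write \eqref{eq:mf} as $\mathbf p=\mathcal H(\mathbf p)$, where $\mathbf p=(\sigma^2,\beta,\tau^2,b)$. The map $\mathcal H$ is continuous on the positive orthant. We will show that all solutions of
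\begin{equation}\label{eq:homotopy}
\mathbf p=\vartheta\mathbf 1+(1-\vartheta)\mathcal H(\mathbf p),\qquad0\le\vartheta\le1,
\end{equation}
lie in a fixed box $[c,C]^{2m+2n}$. The Brouwer degree on a slightly larger box equals $1$ at $\vartheta=1$. By homotopy invariance, a solution then exists at $\vartheta=0$.

\step1 Fix a solution of \eqref{eq:homotopy}. By (A1), the entries of each of the four parameter vectors are comparable to their average. We denote the averages by $\sigma,\beta,\tau,b$. Let $\chi_i=\E V_i'/\sigma_i$, $\bar\chi_j=\E U_j'/\tau_j$ and $\kappa_j=\tau_j/b_j$. Then
\[
\beta_i\chi_i=1-\E\prox_{\beta_i\sL_i}'(\xi_i+\sigma_iZ),\qquad b_j\bar\chi_j=\E\prox_{\sff_j/b_j}'(\mu_{0,j}+\kappa_jZ),
\]
and both lie in $[0,1]$. By \eqref{eq:score}, $\chi_i\le C(\E V_i^2)^{1/2}$. These facts give
\begin{equation}\label{eq:basic}
b\le C\tau,\qquad\beta\le C(1+1/b),\qquad b\le C(1+1/\beta).
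\end{equation}
Summing \eqref{eq:homotopy} in the two possible orders gives
\begin{align}
\sum_i(\beta_i-\vartheta)\chi_i&=\sum_j(b_j-\vartheta)\bar\chi_j,\label{eq:df}\\
\sum_i\E V_iQ_i+\sum_j\E U_jP_j&=\vartheta\sum_i(\chi_i-\E V_i^2)+\vartheta\sum_j(\bar\chi_j-\E U_j^2)\le m+n.\label{eq:energy}
\end{align}
If $f$ is tame and $y\in\partial f(x)$, then
\begin{equation}\label{eq:tame}
|y|\le C(1+|x|),\qquad xy=f(x)+f^*(y)\ge c(|x|+y^2)-C .
\end{equation}
In all cases $|U_j(z)|\le C+\kappa_j|z|$.

In case (c), we first show that $\beta\ge c$. Here $R_i=0$ and $\chi_i=1/\beta_i$. If $\beta\le1/2$, then $\vartheta\le1/2$ and $b\ge c/\beta$. By \eqref{eq:basic} and \eqref{eq:tame},
\[
1-b_j\bar\chi_j=\E[ZP_j]/\tau_j\le C(1/\tau+1/b)\le C\beta .
\]
Thus \eqref{eq:df} gives $m\ge n(1-C\beta)$, and so $\beta\ge c$. It follows that $\E V_iQ_i=-\E\xi_i^2/\beta_i\ge-C$ in case (c).

Now apply \eqref{eq:tame} in \eqref{eq:energy}, noting that $P_j=0$ in case (b). We obtain
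\begin{equation}\label{eq:moments}
\sum_i\E(|R_i|+V_i^2)\le Cn\ \text{ in (a), (b)};\qquad\sum_j\E(|M_j|+P_j^2)\le Cn\ \text{ in (a), (c)}.
\end{equation}

\step2 We show that $\beta\le C$. Let $f$ be tame and $\lambda\ge1$. Let $e=e_0+aZ$ with $a>0$ and $\E|e_0|\le C$, and suppose that $e$ has density at most $C/(1+a)$. We claim that
\begin{equation}\label{eq:prox}
\E\prox_{\lambda f}'(e)\le C\lambda^{-1/4}\big(1+\E|\prox_{\lambda f}(e)|\big).
\end{equation}
For every $r>0$, the left side is at most $Cr/(1+a)+\Pb(|\prox_{\lambda f}(e)|>r)$. If $a\ge\sqrt\lambda$, take $r=\lambda^{1/4}$ and use Markov's inequality. Otherwise take $r=\lambda^{-1/4}$. Then $|\prox_{\lambda f}(e)|>r$ forces $|e|\ge\lambda^{3/4}/K$, which has probability at most $C\lambda^{-1/4}$. This proves \eqref{eq:prox}.

The density condition holds for the rows because $\sup p_i\le\E|\rho_i(\xi_i)|\le C$. It holds for the columns because $\kappa_j\ge c$. Suppose that $\beta$ is large. By \eqref{eq:moments} and \eqref{eq:prox}, or directly in case (c), the left side of \eqref{eq:df} is at least $m(1-C\beta^{-1/4})$. In case (b), the right side is at most $n$. In cases (a) and (c), \eqref{eq:basic} gives $b\le C/\beta$, and then the right side is at most $Cn\beta^{-1/4}$. In all cases $\beta\le C$.

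\step3 Each $p_i$ is bounded below on any fixed bounded interval, by a constant depending only on $K$ and the interval. Indeed, some interval of length $1/2$ inside $[-C,C]$ has mass at least $c$. An interval of length $1/2$ and mass $q$ contains a point where $\bar\rho_i\le K\log(4/q)$. This bounds $p_i$ below on that interval and its two neighbors, and we may iterate.

In cases (a) and (b), the identity $\sigma_iZ=R_i-\xi_i+\beta_iV_i$ and \eqref{eq:moments} give $\sigma\le C$. So the density of $\xi_i+\sigma_iZ$ is also bounded below on bounded intervals. The nondecreasing function $e\mapsto(e-\prox_{\beta_i\sL_i}(e))/\beta_i$ vanishes at $0$, and is at least $\min(1/\beta_i,1/K)$ at $2$. Hence $\chi_i\ge c$. The same bound holds in case (c) by Step 2. Therefore $b\ge c$, and \eqref{eq:basic} gives $\tau\ge c$.

In cases (a) and (b), \eqref{eq:moments} gives $\tau\le C$. In case (c), we have $b\le C$ by \eqref{eq:basic}, and $\tau_jZ=P_j+b_jU_j$ together with \eqref{eq:moments} gives $\tau\le C$. Thus $b,\tau,\kappa_j\in[c,C]$ in all cases, and consequently $\sigma\le C$.

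By \eqref{eq:tame}, or trivially in case (b), $\prox_{\sff_j/b_j}$ increases from $0$ to at least $1$ on a bounded interval. Hence $\bar\chi_j\ge c$ and $\E U_j^2\ge(\tau_j\bar\chi_j)^2\ge c$. This gives $\beta,\sigma\ge c$ and completes the a priori bounds.

\step4 The resulting solution satisfies Definition \ref{def:mf}(i). Condition (ii) follows from $|U_j(0)|\le|\mu_{0,j}|$ and $|V_i(0)|\le|\xi_i|/\beta_i$. In cases (a) and (b), \eqref{eq:tame} shows that $e\mapsto\sL_i(\prox_{\beta_i\sL_i}(e))$ increases from $0$ to at least $1/K$ on a bounded interval. The density bound of Step 3 then gives $\E|V_i|Q_i'\ge c$. In case (c), the same argument for $\sff_j$ gives $\E|P_j|U_j'\ge c$. This proves (iii).\qed

\subsection{Proof of Corollary \ref{cor}}
Put $\hat Z_j=b_j(\hat\mu_j^{\mathsf d}-\mu_{0,j})/\tau_j$. On the event of Theorem \ref{thm:main},
\[
\hat\mu=M(\hat Z),\qquad\|\hat Z-Z\|_\infty\le\delta:=K^2(K\log n)^{C_0}n^{-1/160}.
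\]

(1) The equations \eqref{eq:mf} are the same for $A$ and $B$. Use one regular solution for both, and glue the two couplings along $Z$.

(2) The maps $M_j$ are monotone, so $M^{-1}(E)$ is again a product of intervals. Nazarov's inequality \cite[Lemma A.1]{CCK} states that a centered Gaussian vector $X\in\R^d$ with unit variances and $d\ge2$ satisfies $\Pb(X\le y+\delta\mathbf 1)-\Pb(X\le y)\le C\delta\sqrt{\log d}$ for all $y$. Apply it to $(Z,-Z)$.

(3) Each set $M_j^{-1}(0)$ is an interval. So $\hat\mu_j$ and $M_j(Z_j)$ vanish together unless $Z_j$ is within $\delta$ of one of its endpoints. Hoeffding's inequality bounds the number of such $j$ by $Cn\delta$. It also places $\#\{j:M_j(Z_j)\ne0\}$ within $n\delta$ of its mean.

(4) The stated limit is the classical one for $\max_jZ_j^2$. The two maxima differ by at most $C\delta\sqrt{\log n}=o(1)$ with probability tending to one.\qed

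\begin{thebibliography}{DKMMN06}

\bibitem[AEK17]{AEK} J. Alt, L. Erd\H{o}s and T. Kr\"uger. Local law for random Gram matrices. \emph{Electron. J. Probab.} 22, 2017.

\bibitem[BHX25]{BHX} Z. Bao, Q. Han and X. Xu. A leave-one-out approach to approximate message passing. \emph{Ann. Appl. Probab.} 35, 2025.

\bibitem[BK23]{BK} P. C. Bellec and T. Koriyama. Existence of solutions to the nonlinear equations characterizing the precise error of M-estimators. arXiv:2312.13254.

\bibitem[BM12]{BM} M. Bayati and A. Montanari. The LASSO risk for Gaussian matrices. \emph{IEEE Trans. Inform. Theory} 58, 2012.

\bibitem[Bro67]{Bro} F. E. Browder. Convergence of approximants to fixed points of nonexpansive nonlinear mappings in Banach spaces. \emph{Arch. Rational Mech. Anal.} 24, 1967.

\bibitem[BSZ21]{BSZ} P. C. Bellec, Y. Shen and C.-H. Zhang. Asymptotic normality of robust M-estimators with convex penalty. arXiv:2107.03826.

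\bibitem[BZ23]{BZ} P. C. Bellec and C.-H. Zhang. Debiasing convex regularized estimators and interval estimation in linear models. \emph{Ann. Statist.} 51, 2023.

\bibitem[CCK17]{CCK} V. Chernozhukov, D. Chetverikov and K. Kato. Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45, 2017.

\bibitem[Cha06]{Cha} S. Chatterjee. A generalization of the Lindeberg principle. \emph{Ann. Probab.} 34, 2006.

\bibitem[CMW23]{CMW} M. Celentano, A. Montanari and Y. Wei. The Lasso with general Gaussian designs with applications to hypothesis testing. \emph{Ann. Statist.} 51, 2023.

\bibitem[DKMMN06]{DKMMN} C. Dwork, K. Kenthapadi, F. McSherry, I. Mironov and M. Naor. Our data, ourselves: privacy via distributed noise generation. \emph{EUROCRYPT}, 2006.

\bibitem[DM16]{DM} D. Donoho and A. Montanari. High dimensional robust M-estimation: asymptotic variance via approximate message passing. \emph{Probab. Theory Related Fields} 166, 2016.

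\bibitem[EK18]{EK} N. El Karoui. On the impact of predictor geometry on the performance on high-dimensional ridge-regularized generalized robust regression estimators. \emph{Probab. Theory Related Fields} 170, 2018.

\bibitem[Gor85]{Gor} Y. Gordon. Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.} 50, 1985.

\bibitem[GZ09]{GZ} F. G\"otze and A. Yu. Zaitsev. Bounds for the rate of strong approximation in the multidimensional invariance principle. \emph{Theory Probab. Appl.} 53, 2009.

\bibitem[Han24]{Han} Q. Han. Entrywise dynamics and universality of general first order methods. arXiv:2406.19061.

\bibitem[HS23]{HS} Q. Han and Y. Shen. Universality of regularized regression estimators in high dimensions. \emph{Ann. Statist.} 51, 2023.

\bibitem[LBE18]{LBE} L. Lei, P. J. Bickel and N. El Karoui. Asymptotics for high dimensional regression M-estimates: fixed design results. \emph{Probab. Theory Related Fields} 172, 2018.

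\bibitem[Liu24]{Liu} J. Liu. Stability of a generalized debiased Lasso with applications to resampling-based variable selection. arXiv:2405.03063.

\bibitem[Lou26]{Lou} C. Louart. A central limit theorem for regularized M-estimators. arXiv:2608.15034.

\bibitem[LW21]{LW} Y. Li and Y. Wei. Minimum $\ell_1$-norm interpolators: precise asymptotics and multiple descent. arXiv:2110.09502.

\bibitem[MM21]{MM} L. Miolane and A. Montanari. The distribution of the Lasso: uniform control over sparse balls and adaptive parameter tuning. \emph{Ann. Statist.} 49, 2021.

\bibitem[OT18]{OT} S. Oymak and J. A. Tropp. Universality laws for randomized dimension reduction, with applications. \emph{Inf. Inference} 7, 2018.

\bibitem[Ree25]{Ree} G. Reeves. Dimension-free bounds for generalized first-order methods via Gaussian coupling. arXiv:2508.10782.

\bibitem[Ros52]{Ros} M. Rosenblatt. Remarks on a multivariate transformation. \emph{Ann. Math. Statist.} 23, 1952.

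\bibitem[Sak85]{Sak} A. I. Sakhanenko. Estimates in an invariance principle (in Russian). \emph{Trudy Inst. Mat. (Novosibirsk)} 5, 1985.

\bibitem[TAH18]{TAH} C. Thrampoulidis, E. Abbasi and B. Hassibi. Precise error analysis of regularized M-estimators in high dimensions. \emph{IEEE Trans. Inform. Theory} 64, 2018.

\bibitem[ZL26]{ZL} J. Zhang and S. Li. State evolution and universality of iterated linear programs for the binary perceptron. arXiv:2611.04294.

\bibitem[ZLTL26]{ZLTL} T. Zhang, C. Louart, M. Tiomoko and Z. Liao. An asymptotic one-sample surrogate for non-Gaussian ERM with general convex regularization. arXiv:2611.27754.

\end{thebibliography}

\end{document}
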